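\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Ulrich Bundles on Veronese Surfaces from Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Coskun and Genc on the resolution of Ulrich bundles on $(\PP^2,dH)$ and the existence of stable ones. All admissible ranks come from a single modification of the trivial bundle along lines, so their hypothesis in rank 3 is not needed, and the proof works in every characteristic.
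\end{abstract}

\maketitle

\section{Introduction}
Call a sheaf \emph{acyclic} if all of its cohomology groups, including $H^0$, are zero.
\begin{definition}\label{def:ulrich}
Let $H$ be the class of a line in $\PP^2$ and let $d \geq 1$. A nonzero vector bundle $\cE$ is \emph{Ulrich} on the Veronese surface $(\PP^2,dH)$ if $\cE(-d)$ and $\cE(-2d)$ are acyclic.
\end{definition}
\begin{remark}
This agrees with the definition used in \cite{CG}; see Remark \ref{rem:definitions}.
\end{remark}

Eisenbud, Schreyer and Weyman \cite{ESW} used Ulrich bundles to compute Chow forms, and asked whether every projective variety carries one. Anghel \cite{An} has recently given counterexamples. On Veronese surfaces, examples of rank 2 are already found in \cite{ESW}, and the problem is to describe the higher ranks.

Coskun and Genc \cite{CG} showed that an Ulrich bundle of rank $r$ on $(\PP^2,dH)$ has a resolution
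\begin{equation}\label{eq:resolution}
 0 \to \cO(d-2)^{\oplus \frac{r}{2}(d-1)} \to \cO(d-1)^{\oplus \frac{r}{2}(d+1)} \to \cE \to 0.
\end{equation}
For $d \geq 3$, they also showed that stable Ulrich bundles exist in every rank $r \geq 2$ with $r(d-1)$ even, assuming for odd $d$ that there is an Ulrich bundle of rank 3. The first result is proved with the Beilinson spectral sequence. The second is proved by induction on the rank, using extensions and deformations in the manner of Casanellas and Hartshorne \cite{CH}. The assumption was checked by computer for $d \leq 43$ and conjectured in general.

Costa and Mir\'o-Roig \cite{CMR} proved this conjecture. (We quote their result from \cite{FP}, and have not seen their proof.) The existence statement can also be deduced from the general theory of sheaves on $\PP^2$. A general bundle with a resolution \eqref{eq:resolution} has natural cohomology, by the theorem of G\"ottsche and Hirschowitz \cite{GH} and the theory of prioritary sheaves; see the introduction of \cite{CHS}. Its stability is settled by \cite{DLP} or \cite{CHS}. These are substantial results, which suggests a question.

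\begin{center}
\textit{Can Ulrich bundles of every admissible rank be written down directly?}
\end{center}

We show that they can, and we obtain a self-contained proof of the theorem of Coskun and Genc in its unconditional form.

We begin with the resolution \eqref{eq:resolution}, which follows from two applications of Castelnuovo--Mumford regularity (Theorem \ref{thm:resolution}). The small cases take a few lines each. For $d=1$ the Ulrich bundles are trivial, and for $d \geq 2$ none has rank 1 (Proposition \ref{prop:line}). For $d=2$ they are the direct sums of copies of the tangent bundle (Theorem \ref{thm:d2}).

The main step is the construction. Given $r \geq 2$ with $r(d-1)$ even, take $\frac{r}{2}(d+1)$ lines, no three concurrent, and divide them into $r$ groups $\Lambda_i$ indexed by $i \in \mathbb{Z}/r$. We impose one condition along each line on an $r$-tuple $(g_i)$ of local sections of $\cO(2d-1)$:
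\[
 g_i + t c_L\, g_{i+1} \text{ vanishes on } L \qquad (L \in \Lambda_i).
\]
Here the $c_L$ are distinct scalars and $t$ is a general scalar. If any two consecutive groups contain $d+1$ lines together, the solutions form an Ulrich bundle of rank $r$ (Theorem \ref{thm:existence}). The proof comes down to the fact that a curve of degree $d-1$ cannot contain $d+1$ lines.

Stability is then a single count of matrices. A destabilizing subsheaf forces a block of zeros in the matrix of \eqref{eq:resolution}, and for $d \geq 3$ a general matrix has no such block in any bases (Theorem \ref{thm:stable}). Thus we use no spectral sequence, moduli space, deformation theory or induction on the rank.

We have not found Lemma \ref{lem:interpolation} or the resulting construction in the literature. The other ingredients are known, and we include their proofs. Lemma \ref{lem:pushforward} is a case of \cite[Proposition 2.1]{ESW}, Lemma \ref{lem:destabilize} is part of \cite[Theorem 2.9]{CH}, and Theorem \ref{thm:converse} is due to Lin \cite[Corollary 4.6]{Lin}. Deriving linear resolutions from regularity is standard. The count in Theorem \ref{thm:stable} is the usual one for subrepresentations of a general quiver representation \cite{Sch}. Coskun and Genc \cite{CG2} have themselves combined Kronecker quivers with the openness of the Ulrich condition to produce simple Ulrich bundles. Finally, our bundles are elementary transformations in the sense of Maruyama and resemble the logarithmic bundles of Dolgachev and Kapranov \cite{DK}, and the specialization in Lemma \ref{lem:interpolation} is in the spirit of the Horace method \cite{Hi}.

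\subsection{Conventions}
The base field $k$ is algebraically closed, of any characteristic. We write $\cO=\cO_{\PP^2}$ and $S_m=H^0(\cO(m))$, and twists are by multiples of $H$. The slope of a sheaf is $\mu=c_1/\mathrm{rank}$. Stable means $\mu$-stable, which implies Gieseker-stable. Apart from textbook facts, we use only the following case of Mumford's regularity theorem \cite[Lecture 14]{Mu}.

\smallskip
\noindent\textit{If $\cF$ is a coherent sheaf on $\PP^2$ with $H^1(\cF(-1))=H^2(\cF(-2))=0$, then $\cF$ is globally generated and $H^1(\cF)=H^2(\cF)=0$.}

\section{Preliminaries}

\begin{lemma}\label{lem:trivial}
A vector bundle $\cG$ on $\PP^2$ is trivial in each of the following cases:
\begin{itemize}
 \item[(a)] $\cG$ is a subsheaf of a trivial bundle and $c_1(\cG) \geq 0$;
 \item[(b)] $\cG$ is globally generated and $c_1(\cG)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s$ be the rank of $\cG$. In case (a), some coordinate projection $\cG \to \cO^{s}$ is an isomorphism at the generic point. Its determinant is a nonzero section of $\cO(-c_1(\cG))$, hence a nonzero constant. In case (b), apply (a) to $\cG^{\vee}$.
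\end{proof}

\begin{proposition}\label{prop:chi}
A vector bundle $\cG$ of rank $s$ on $\PP^2$ satisfies
\begin{align}
 \chi(\cG(m))-\chi(\cG(m-1)) &= c_1(\cG)+s(m+1), \label{eq:step}\\
 \chi(\cG(-d))-\chi(\cG(-2d)) &= ds\left(\mu(\cG)-\tfrac{3}{2}(d-1)\right). \label{eq:slope}
\end{align}
\end{proposition}
\begin{proof}
Both sides of \eqref{eq:step} equal $\chi(\cG(m)|_L)$ for a line $L$. Summing over $-2d<m\leq -d$ gives \eqref{eq:slope}.
\end{proof}

\begin{corollary}\label{cor:c1}
An Ulrich bundle of rank $r$ on $(\PP^2,dH)$ has $c_1=\frac{3r}{2}(d-1)$. In particular, $r(d-1)$ is even.
\end{corollary}

Let $\varphi \colon \PP^2 \to \PP^2$ be the map $(x^d:y^d:z^d)$, which is finite and flat of degree $d^2$. If $\cG$ is a vector bundle of rank $s$, then $\varphi_*\cG$ is a vector bundle and $H^q((\varphi_*\cG)(m))=H^q(\cG(md))$. Apply \eqref{eq:step} to $\varphi_*\cG$ with $m=-1$. By \eqref{eq:slope}, the result is
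\begin{equation}\label{eq:push}
 c_1(\varphi_*\cG)=ds\left(\mu(\cG)-\tfrac{3}{2}(d-1)\right).
\end{equation}

\begin{lemma}\label{lem:pushforward}
A nonzero vector bundle $\cE$ is Ulrich on $(\PP^2,dH)$ if and only if $\varphi_*\cE$ is trivial.
\end{lemma}
\begin{proof}
The bundle $\cE$ is Ulrich exactly when the twists of $\varphi_*\cE$ by $-1$ and $-2$ are acyclic. This holds if $\varphi_*\cE$ is trivial. Conversely, if it holds, then $\varphi_*\cE$ is globally generated by Mumford's theorem and has $c_1=0$ by \eqref{eq:step}. Now use Lemma \ref{lem:trivial}(b).
\end{proof}

\begin{remark}\label{rem:definitions}
The definition in \cite{CG} requires that $H^1(\cE(md))=0$ and $\chi(\cE(md))=d^2r\binom{m+2}{2}$ for all $m \in \mathbb{Z}$. These conditions hold if $\varphi_*\cE$ is trivial. Conversely, for $m=-1,-2$ they say that $\cE(md)$ has $h^1=0$ and $h^0+h^2=0$. So they are equivalent to Definition \ref{def:ulrich}.
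\end{remark}

\begin{lemma}\label{lem:destabilize}
If an Ulrich bundle $\cE$ of rank $r$ is not stable, then some subsheaf of $\cE$ is an Ulrich bundle of rank $s$ with $0<s<r$.
\end{lemma}
\begin{proof}
Choose $\cG \subset \cE$ of rank $0<s<r$ with $\mu(\cG) \geq \mu(\cE)=\frac32(d-1)$. Passing to the double dual, we may assume that $\cG$ is locally free. The subsheaf $\varphi_*\cG$ of the trivial bundle $\varphi_*\cE$ has $c_1 \geq 0$ by \eqref{eq:push}. It is trivial by Lemma \ref{lem:trivial}(a), so $\cG$ is Ulrich.
\end{proof}

\section{Ulrich Line Bundles}

\begin{proposition}\label{prop:line}
The Ulrich bundles on $(\PP^2,H)$ are the trivial bundles. If $d \geq 2$, every Ulrich bundle on $(\PP^2,dH)$ has rank at least 2.
\end{proposition}
\begin{proof}
The first claim is Lemma \ref{lem:pushforward} for $d=1$. For the second, the only acyclic line bundles are $\cO(-1)$ and $\cO(-2)$, and their degrees do not differ by $d$.
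\end{proof}

\section{Regularity And The Resolution}
From here on, $d \geq 2$. Given a rank $r$ with $r(d-1)$ even, we put
\[
 a=\frac{r}{2}(d-1), \qquad b=\frac{r}{2}(d+1)=a+r.
\]

\begin{theorem}\label{thm:resolution}
Every Ulrich bundle $\cE$ of rank $r$ on $(\PP^2,dH)$ fits into an exact sequence
\[
 0 \to \cO(d-2)^{a} \to \cO(d-1)^{b} \to \cE \to 0.
\]
\end{theorem}
\begin{proof}
Let $\cF=\cE(1-d)$. Then $\cF(-1)$ is acyclic, and $c_1(\cF)=a$ by Corollary \ref{cor:c1}. A nonzero form of degree $d-1$ embeds $\cE(-2d)$ in $\cF(-2)$ with cokernel supported on a curve, so $H^2(\cF(-2))=0$. By Mumford's theorem, $\cF$ is globally generated and $h^0(\cF)=\chi(\cF)$. This number is $a+r=b$ by \eqref{eq:step}. Evaluation of sections therefore gives
\[
 0 \to \cK \to \cO^{b} \to \cF \to 0,
\]
where $\cK$ is a vector bundle of rank $a$ with $c_1(\cK)=-a$.

The evaluation map is bijective on $H^0$, so $H^1(\cK)=0$. Moreover, $H^2(\cK(-1)) \cong H^1(\cF(-1))=0$. By Mumford's theorem again, $\cK(1)$ is globally generated. Since $c_1(\cK(1))=0$, Lemma \ref{lem:trivial}(b) gives $\cK \cong \cO(-1)^a$. It remains to twist by $d-1$.
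\end{proof}

For the converse, fix vector spaces $A$ and $B$ of dimensions $a$ and $b$, and let
\[
 M=\operatorname{Hom}(A,B \otimes S_1)
\]
be the space of $b \times a$ matrices of linear forms. For $f \in M$, let $\cE_f$ be the cokernel of $f \colon A \otimes \cO(d-2) \to B \otimes \cO(d-1)$. After twisting by $-2d$, this map induces
\[
 \delta_f \colon A \otimes H^2(\cO(-d-2)) \to B \otimes H^2(\cO(-d-1)).
\]
The two spaces have the same dimension $a\binom{d+1}{2}=b\binom{d}{2}$.

\begin{theorem}\label{thm:converse}
Suppose that $f \in M$ has rank $a$ at every point of $\PP^2$. Then $\cE_f$ is Ulrich if and only if $\delta_f$ is invertible, or equivalently $H^1(\cE_f(-2d))=0$.
\end{theorem}
\begin{proof}
The bundle $\cE_f(-d)$ is acyclic because $\cO(-2)$ and $\cO(-1)$ are. The bundle $\cE_f(-2d)$ has $H^0=0$, $H^1=\ker\delta_f$ and $H^2=\operatorname{coker}\delta_f$.
\end{proof}

\section{The Case $d=2$}

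\begin{theorem}\label{thm:d2}
The Ulrich bundles on $(\PP^2,2H)$ are the bundles $T^{\oplus a}$ with $a \geq 1$, where $T$ is the tangent bundle.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:resolution}, we need only consider the bundles $\cE_f$ of Theorem \ref{thm:converse}. Write $f=xf_1+yf_2+zf_3$ with $f_j \colon A \to B$. Serre duality identifies $\delta_f$ with $(f_1,f_2,f_3) \colon A^{3} \to B$. This map is invertible exactly when, in suitable bases, $f$ is the direct sum of $a$ copies of the Euler map $(x,y,z) \colon \cO \to \cO(1)^3$. The cokernel of the Euler map is $T$.
\end{proof}

\section{The Case $d \geq 3$}
Fix $r \geq 2$ with $r(d-1)$ even. We first construct one Ulrich bundle of rank $r$, and then show that a general one is stable.

Choose $b$ distinct lines in $\PP^2$, no three through a point, and attach pairwise distinct scalars $c_L \in k$ to them. Divide the lines into groups $\Lambda_i$, $i \in \mathbb{Z}/r$, so that
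\[
 |\Lambda_i|+|\Lambda_{i+1}|=d+1 \quad \text{for all } i.
\]
If $d$ is odd, each group gets $\frac{d+1}{2}$ lines. If $d$ is even, then $r$ is even, and the groups get $\frac d2$ and $\frac d2+1$ lines alternately.

\begin{lemma}\label{lem:interpolation}
For all but finitely many $t \in k$, the only $r$-tuple $(g_i)_{i \in \mathbb{Z}/r}$ of forms of degree $d-1$ such that
\begin{equation}\label{eq:lines}
 (g_i+t c_L\, g_{i+1})|_L=0 \quad \text{for all $i$ and all } L \in \Lambda_i
\end{equation}
is zero.
\end{lemma}
\begin{proof}
We enlarge the linear system \eqref{eq:lines} by the equations
\begin{equation}\label{eq:points}
 g_{i+1}(L \cap L')=0 \quad \text{for all $i$ and all distinct } L,L' \in \Lambda_i.
\end{equation}
For $t \neq 0$ this does not change the solutions: subtracting the conditions for $L$ and $L'$ shows that $t(c_L-c_{L'})g_{i+1}$ vanishes at $L \cap L'$.

For $t=0$, the enlarged system says that each $g_{i+1}$ vanishes on the lines of $\Lambda_{i+1}$ and at the points where two lines of $\Lambda_i$ meet. Since $r \geq 2$, these two groups are disjoint. So $\Lambda_i \cup \Lambda_{i+1}$ consists of $d+1$ lines, and $g_{i+1}$ vanishes at all of their intersection points. Each of these lines carries $d$ such points. As $g_{i+1}$ has degree $d-1$, it vanishes on all $d+1$ lines, and hence is zero.

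Thus the matrix of the enlarged system has full column rank at $t=0$. Its entries are polynomials in $t$, so it has full column rank for all but finitely many $t$.
\end{proof}

Fix $t$ as in the lemma. Let $\cQ=\bigoplus_L \cO_L$, the sum being over all $b$ lines, and define
\[
 \psi \colon \cO^{r} \to \cQ, \qquad (g_i) \mapsto \bigl((g_i+t c_L\, g_{i+1})|_L\bigr)_{i \in \mathbb{Z}/r,\ L \in \Lambda_i}.
\]

\begin{theorem}\label{thm:existence}
The sheaf $\cE=(\ker\psi)(2d-1)$ is an Ulrich bundle of rank $r$ on $(\PP^2,dH)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:interpolation}, $\psi$ induces an injection $S_{d-1}^{\,r} \to H^0(\cQ(d-1))$. Both spaces have dimension $r\binom{d+1}{2}=bd$, so it is a bijection. Since $\cQ(d-1)$ is globally generated, $\psi$ is surjective. Its kernel is locally free of rank $r$, because $\cQ$ is a torsion sheaf with a locally free resolution of length one. We obtain exact sequences
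\begin{gather*}
 0 \to \cE(-2d) \to \cO(-1)^{r} \to \cQ(-1) \to 0,\\
 0 \to \cE(-d) \to \cO(d-1)^{r} \to \cQ(d-1) \to 0.
\end{gather*}
In the first, the middle and right terms are acyclic. In the second, they have no higher cohomology, and the map between them is bijective on $H^0$. Hence $\cE(-2d)$ and $\cE(-d)$ are acyclic.
\end{proof}

\begin{remark}
For $r=3$ and $d$ odd, this proves \cite[Conjecture A.1]{CG}.
\end{remark}

\begin{theorem}\label{thm:stable}
Let $d \geq 3$. There is a stable Ulrich bundle of rank $r$ on $(\PP^2,dH)$ if and only if $r \geq 2$ and $r(d-1)$ is even. In that case, $\cE_f$ is such a bundle for general $f \in M$.
\end{theorem}
\begin{proof}
The conditions are necessary by Corollary \ref{cor:c1} and Proposition \ref{prop:line}. Assume that they hold. Let $U \subset M$ be the open set of those $f$ that have rank $a$ at every point of $\PP^2$ and satisfy $\det \delta_f \neq 0$. By Theorem \ref{thm:converse}, $\cE_f$ is Ulrich for $f \in U$. The set $U$ is nonempty, since it contains the matrix that Theorem \ref{thm:resolution} attaches to the bundle of Theorem \ref{thm:existence}.

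Let $f \in U$. Taking sections of the resolution twisted by $1-d$ and by $2-d$ gives
\[
 B=H^0(\cE_f(1-d)), \qquad A \cong f(A)=\ker\bigl(B \otimes S_1 \to H^0(\cE_f(2-d))\bigr).
\]
Suppose that $\cE_f$ is not stable. By Lemma \ref{lem:destabilize}, it contains an Ulrich bundle $\cG$ of rank $0<s<r$. Put $a'=\frac s2(d-1)$ and $b'=\frac s2(d+1)$. By Theorem \ref{thm:resolution} for $\cG$, the subspace $B'=H^0(\cG(1-d))$ of $B$ has dimension $b'$, and the kernel of $B' \otimes S_1 \to H^0(\cG(2-d))$ has dimension $a'$. This kernel lies in $f(A)$. So there is a subspace $A' \subset A$ of dimension $a'$ with
\begin{equation}\label{eq:block}
 f(A') \subset B' \otimes S_1.
\end{equation}

For fixed $(A',B')$, condition \eqref{eq:block} defines a linear subspace of $M$ of codimension $3a'(b-b')$. The pairs $(A',B')$ form a product of Grassmannians of dimension $a'(a-a')+b'(b-b')$. Hence the $f$ that satisfy \eqref{eq:block} for some pair lie in a closed subset of $M$ of codimension at least
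\[
 3a'(b-b')-a'(a-a')-b'(b-b')=\frac{s(r-s)}{4}\,(d^2-5)>0.
\]
These closed subsets, one for each possible $s$, cannot cover $U$. For every $f \in U$ outside them, $\cE_f$ is a stable Ulrich bundle.
\end{proof}

\end{document}
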